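\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[The Li--Yau bounds along the Ricci flow]{The Li--Yau bounds for the heat kernel of an arbitrary closed Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove upper and lower Gaussian bounds, with the constants $4\pm\delta$ of
P. Li and S.-T. Yau, for the heat kernel of a Ricci flow on a closed manifold.
The only hypothesis is a lower bound on the scalar curvature, which is automatic
away from the initial time. The volume of a ball is replaced by the exponential
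of the Nash entropy and the distance by a renormalized action. One of the two
points may have to be moved by an arbitrarily small fraction of the parabolic
scale. As applications, we estimate the gradient of the logarithm of the heat
kernel with sharp leading constant, and show that Perelman's reduced volume
agrees with the exponential of the Nash entropy up to a constant factor.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{LY}, Peter Li and Shing-Tung Yau determined the size of the heat kernel
of a manifold with non-negative Ricci curvature.

\begin{theorem*}[Li--Yau]
Let $(M^n,g)$ be complete with $Rc\geq0$, and let $V$ be the volume of
$B(x,\sqrt t)$. For each $\delta\in(0,1)$ there is $C=C(n,\delta)$ such that
\[
 \frac{1}{CV}\exp\left(-\frac{d^2(x,y)}{(4-\delta)t}\right)\leq H(x,y,t)
 \leq\frac{C}{V}\exp\left(-\frac{d^2(x,y)}{(4+\delta)t}\right).
\]
\end{theorem*}

Kotschwar \cite{Ko} combined these bounds with Hamilton's gradient estimate
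\cite{Ham} to control $|\nabla\log H|$, and pointed to the need for a non-linear
analog along the Ricci flow. Here we prove analogs of the Li--Yau bounds
themselves, and of Kotschwar's estimate, with no upper bound on the curvature
and no non-collapsing assumption.

Throughout, $g(\cdot)$ is a Ricci flow on a closed connected manifold $M^n$,
defined on $[s,t]$. We put $\tau=t-s$ and suppose that
\begin{equation}\label{eq:R}
 R\geq-K/\tau
\end{equation}
for some $K\geq0$. By the maximum principle, this holds with $K=n/2$ whenever the
flow has existed since time $s-\tau$. Let $H(x,t;y,s)$ be the fundamental solution
of $\Box=\partial_t-\Delta_{g(t)}$, and let $\nu_{x,t;s}$ be the probability
measure $H(x,t;\cdot,s)\,dg_s$. The Nash entropy, and the quantity which will
serve as the volume of a ball, are
\[
 \N_{x,t}(\tau)=-\int\log H\,d\nu_{x,t;s}-\frac n2\log(4\pi e\tau),
 \qquad V=\tau^{n/2}e^{\N_{x,t}(\tau)}.
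\]
With $(x,t)$ fixed, define
\[
 \ell(y)=\inf_\gamma\frac1{2\sqrt\tau}\int_s^t\sqrt{t-b}\,(|\gamma'|^2+R)\,db,
 \qquad
 L(y)=\inf_\gamma\int_s^t(|\gamma'|^2+R)\,db.
\]
The infima are over piecewise smooth curves with $\gamma(s)=y$ and $\gamma(t)=x$,
and the integrands are evaluated in the metric $g(b)$. The first function is
Perelman's reduced distance \cite{Pe}; the second is twice Lott's $L_0$-distance
\cite{Lo}. The basic estimates in this generality are the following.

\begin{theorem*}[Perelman {\cite[Corollary 9.5]{Pe}}; Bamler
{\cite[Proposition 3.12, Theorem 7.2]{Ba}}]
One has $H(x,t;y,s)\geq(4\pi\tau)^{-n/2}e^{-\ell(y)}$. Moreover, there is a point
$\hat x$, called a center of $(x,t)$ at time $s$, such that for all $y$
\begin{equation}\label{eq:bamler}
 \int d_s^2(\hat x,\cdot)\,d\nu_{x,t;s}\leq c_n\tau,\qquad
 H(x,t;y,s)\leq\frac{C(n,K)}{V}\exp\left(-\frac{d_s^2(\hat x,y)}{9\tau}\right).
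\end{equation}
\end{theorem*}

These two bounds do not match. The lower one lacks the factor $e^{-\N}$, which is
arbitrarily large for collapsed flows, and the two exponents involve different
distances. We show that the correct distance is
\[
 D(y)=\sqrt{\tau\Big(L(y)-\min_ML\Big)}.
\]
Subtracting the minimum removes the cost of leaving $x$, which is unbounded, for
example, near the extinction time of a round sphere. On a static Ricci-flat
manifold, $D=d(x,\cdot)$ and $V$ is comparable to the volume of $B(x,\sqrt\tau)$.

\begin{theorem}\label{th:main}
Assume \eqref{eq:R}. For each $\delta\in(0,1)$ there is a constant
$C=C(n,K,\delta)$ with the following property. Let $x,y\in M$ and $0<\rho\leq1$,
and let $B$ be the closed $g(s)$-ball of radius $\rho\sqrt\tau$ about $y$. Then
\begin{align}
 \max_BH(x,t;\cdot,s)&\geq\frac{\rho^C}{CV}
   \exp\left(-\frac{D^2(y)}{(4-\delta)\tau}\right),\label{eq:lower}\\
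 H(x,t;y,s)&\leq\frac{C}{\rho^CV}\,
   \max_B\,\exp\left(-\frac{D^2}{(4+\delta)\tau}\right).\label{eq:upper}
\end{align}
\end{theorem}

Large flat tori show that the number $4$ is optimal in both inequalities. The
point $y$ need not be moved if the flow is regular near it, whatever the
curvature does elsewhere.

\begin{corollary}\label{cor:regular}
If, in addition, $|Rc|\leq(\rho^2\tau)^{-1}$ on $B\times[s,s+\rho^2\tau]$, then
\[
 \frac{\rho^C}{CV}\exp\left(-\frac{D^2(y)}{(4-\delta)\tau}\right)
 \leq H(x,t;y,s)\leq
 \frac{C}{\rho^CV}\exp\left(-\frac{D^2(y)}{(4+\delta)\tau}\right)
\]
with $C=C(n,K,\delta)$.
\end{corollary}

At an arbitrary point, the same method supplies the factor missing from
Perelman's bound.

\begin{theorem}\label{th:ell}
Assume \eqref{eq:R}. For each $\delta\in(0,1)$ there is $C=C(n,K,\delta)$ such
that, for all $x$ and $y$,
\[
 H(x,t;y,s)\geq\frac1{CV}\,e^{-(1+\delta)\ell(y)}.
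\]
\end{theorem}

This has two consequences. The first is the analog of Kotschwar's estimate. The
second says that Perelman's two measures of collapsing are equivalent.

\begin{corollary}\label{cor:gradient}
Assume \eqref{eq:R}. For each $\delta\in(0,1)$ there is $C=C(n,K,\delta)$ such
that
\[
 |\nabla_x\log H(x,t;y,s)|^2\leq\frac1\tau\big(C+(1+\delta)\ell(y)\big).
\]
\end{corollary}

\begin{corollary}\label{cor:volume}
Assume \eqref{eq:R}. Then the reduced volume satisfies
\[
 e^{\N_{x,t}(\tau)}\leq\int_M(4\pi\tau)^{-n/2}e^{-\ell}\,dg_s
 \leq C(n,K)\,e^{\N_{x,t}(\tau)}.
\]
\end{corollary}

Theorem \ref{th:main} should be compared with the work of Bamler and Zhang
\cite{BZ}, who obtained two-sided Gaussian bounds assuming bounded scalar
curvature and a lower bound on the entropy. The constant in the exponent of
\eqref{eq:bamler} has been improved to $4+\delta$ (see \cite{LW}, \cite{FL}), and
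Remark \ref{rm:compare} shows that \eqref{eq:upper} implies that form of the
estimate. Bamler \cite[Theorem 7.5]{Ba} bounds the gradient in Corollary
\ref{cor:gradient} by $C\tau^{-1}\log(C/VH)$; we add the lower bound for $H$ and
the sharp leading constant. The first inequality of Corollary \ref{cor:volume}
is a direct consequence of \cite{Pe}. The comparisons in the other direction
that we know of, such as \cite{MZ} and \cite{CMZ}, concern ancient solutions
under curvature assumptions.

We do not know whether the displacement of $y$ in Theorem \ref{th:main} can be
avoided at points of very high curvature. We also treat only closed manifolds,
although no constant depends on $M$. For Perelman's Harnack inequality and its
local variant on non-compact flows, see \cite{CTY} and \cite{HP}.

In Section \ref{sec:harnack}, we follow a curve in space-time by a family of heat
kernel measures based on the curve at slightly later times. The mean scalar
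curvature of these measures is bounded, however large the curvature is on the
curve, and this leads to the lower bounds. Regularizing a path by the heat flow
is a familiar device for static metrics (cf. \cite{BGL}, \cite{EKS}). The estimate
which makes it work here, Lemma \ref{lm:comm}, uses the same evolution equations
as the Laplacian estimate of \cite{BZ}, and is an infinitesimal relative of the
monotonicity of transport costs found by Topping \cite{To} and Lott \cite{Lo}.
Section \ref{sec:action} concerns the function $L$. In Section \ref{sec:proof} we
prove Theorem \ref{th:main}, obtaining the upper bound from Hamilton's gradient
estimate and a weighted $L^2$ estimate of Davies--Gaffney type \cite{Da}. The
last two corollaries are proved in Section \ref{sec:app}.

\section{A Harnack-Type Estimate}\label{sec:harnack}

All of our statements are invariant under parabolic rescaling, so from now on
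$s=0$, $t=1$ and $R\geq-K$. The point $x$ is fixed, and $V=e^{\N_{x,1}(1)}$. The
letter $C$ denotes constants which depend only on $n$, $K$ and the parameters
$\eps$, $\delta$, $p$ when these are present. For a curve $\gamma$ we write
\[
 A_\gamma=|\gamma'|^2+R+K\geq|\gamma'|^2.
\]

Let $P_{a,b}\varphi(z)=\int\varphi\,d\nu_{z,b;a}$ be the solution operator of the
heat equation from time $a$ to time $b$. Anything to which $P_{a,b}$ is applied
is evaluated at time $a$. We have $\partial_aP_{a,b}\varphi=-P_{a,b}\Delta\varphi$
for fixed $\varphi$, and Duhamel's formula
\begin{equation}\label{eq:duhamel}
 w(\cdot,b)-P_{a,b}w=\int_a^bP_{c,b}(\Box w)\,dc .
\end{equation}
Besides \eqref{eq:bamler}, which holds on each interval $[0,b]$ with the same
constants, we shall use the following known facts.

\begin{theorem*}[{\cite[Propositions 5.2, 5.13, Theorem 5.9]{Ba};
\cite[Theorem 1.10]{HN}}]
Let $0\leq a<b\leq1$, $\mu=\nu_{z,b;a}$ and
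$I=\int|\nabla\log H(z,b;\cdot,a)|^2\,d\mu$. Then
\begin{equation}\label{eq:fisher}
 \N_{z,b}'(b-a)=I+\int R\,d\mu-\frac n{2(b-a)}\leq0 .
\end{equation}
For smooth $\varphi$, positive in the second inequality,
\begin{equation}\label{eq:hn}
\begin{split}
 \int\varphi^2\,d\mu-\left(\int\varphi\,d\mu\right)^2
   &\leq2(b-a)\int|\nabla\varphi|^2\,d\mu,\\
 \int\varphi\log\varphi\,d\mu-\int\varphi\,d\mu\,\log\int\varphi\,d\mu
   &\leq(b-a)\int\frac{|\nabla\varphi|^2}{\varphi}\,d\mu .
\end{split}
\end{equation}
The function $\N^*(z,b)=\N_{z,b}(b)$ satisfies
\begin{equation}\label{eq:nstar}
 |\nabla\N^*|^2\leq\frac n{2b}+K,\qquad-\frac n{2b}\leq\Box\N^*\leq0 .
\end{equation}
\end{theorem*}

We also need Hamilton's estimate, whose proof carries over to the Ricci flow
\cite{Zh}, \cite{CH}. If $u>0$ solves the heat equation on $[a,b]$, then
$\Box(|\nabla u|^2/u)=-2u|\nabla\nabla\log u|^2$ and
$\Box(u\log u)=-|\nabla u|^2/u$. Hence, at time $b$,
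\begin{equation}\label{eq:ham}
 (b-a)\frac{|\nabla u|^2}{u}\leq P_{a,b}(u\log u)-u\log u
 \leq u\log\frac{\sup u(\cdot,a)}{u}.
\end{equation}

For a static metric the Laplacian commutes with the heat semigroup. Along the
Ricci flow, the commutator is controlled by the scalar curvature at a single
point.

\begin{lemma}\label{lm:comm}
Let $a<b$, $P=P_{a,b}$, $\varphi\in C^\infty(M)$ and $X\in T_zM$. Then, at $(z,b)$,
\begin{align*}
 |\Delta P\varphi+\langle X,\nabla P\varphi\rangle-P\Delta\varphi|^2
   &\leq(|X|^2+R-PR)\,P|\nabla\varphi|^2,\\
 |P\Delta\varphi|^2&\leq I\,P|\nabla\varphi|^2 .
\end{align*}
\end{lemma}
\begin{proof}
The solution $u=P_{a,\cdot}\,\varphi$ and the scalar curvature satisfy
\[
 \Box\Delta u=2\langle Rc,\nabla\nabla u\rangle,\qquad
 \Box R=2|Rc|^2,\qquad
 \Box|\nabla u|^2=-2|\nabla\nabla u|^2 .
\]
Applying \eqref{eq:duhamel} to each equation and using the Cauchy--Schwarz
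inequality,
\[
 |\Delta u-P\Delta\varphi|\leq(R-PR)^{1/2}
   \big(P|\nabla\varphi|^2-|\nabla u|^2\big)^{1/2}.
\]
Adding $|X||\nabla u|$ and using Cauchy--Schwarz again gives the first
inequality. The second follows from
$P\Delta\varphi=-\int\langle\nabla\varphi,\nabla\log H\rangle\,d\nu_{z,b;a}$.
\end{proof}

\begin{corollary}\label{cor:w1}
Let $0\leq a\leq b_0<b_1\leq1$, let $\gamma:[b_0,b_1]\to M$ be piecewise smooth,
and let $\varphi$ be $1$-Lipschitz with respect to $g(a)$. Then
\[
 |P_{a,b_1}\varphi(\gamma(b_1))-P_{a,b_0}\varphi(\gamma(b_0))|
 \leq\int_{b_0}^{b_1}\sqrt{A_\gamma}\,db+C\sqrt{b_1-a}.
\]
\end{corollary}
\begin{proof}
By approximation we may take $\varphi$ smooth. Lemma \ref{lm:comm} with
$X=\gamma'$ and \eqref{eq:fisher} show that the derivative of
$P_{a,b}\varphi(\gamma(b))$ is at most $\sqrt{A_\gamma}+\sqrt{K+n/(2(b-a))}$ in
absolute value.
\end{proof}

Now put $F=-\log H(x,1;\cdot,\cdot)$ on $M\times[0,1)$. The conjugate heat equation
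reads
\begin{equation}\label{eq:F}
 \partial_tF=-\Delta F+|\nabla F|^2-R .
\end{equation}
The principal estimate of this section is the following.

\begin{proposition}\label{pr:harnack}
Let $\gamma:[0,1]\to M$ be piecewise smooth with $\gamma(1)=x$. Let
$\eps,\theta,b_0\in(0,1/2]$ and $0\leq a_0\leq b_0/2$. Then
\begin{align}
 F(\gamma(0),0)&\leq P_{b_0/2,b_0}F(\gamma(b_0))
   +\frac12\int_0^{b_0}A_\gamma\,db,\label{eq:h1}\\
 P_{a_0,b_0}F(\gamma(b_0))&\leq\log V+\frac{(1+\eps)^2}{4(1-\theta)}
   \int_{b_0}^1(1-b)^\theta A_\gamma\,db+C\log\frac1{b_0},\label{eq:h2}
\end{align}
where $C=C(n,K,\eps)$.
\end{proposition}
\begin{proof}
Let $\alpha(b)<b$ be a smooth function with $\alpha'>0$, and consider
\[
 J(b)=P_{\alpha(b),b}F(\gamma(b)).
\]
Write $P=P_{\alpha(b),b}$ and $Z^2=P|\nabla F|^2$. By \eqref{eq:F} and Lemma
\ref{lm:comm},
\begin{align*}
 J'&=\alpha'P(\partial_tF-\Delta F)+\Delta PF+\langle\gamma',\nabla PF\rangle\\
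 &=\alpha'(Z^2-PR)+(1-2\alpha')P\Delta F
   +\big(\Delta PF+\langle\gamma',\nabla PF\rangle-P\Delta F\big)\\
 &\geq\alpha'(Z^2-PR)
   -\Big(|1-2\alpha'|\sqrt I+\sqrt{|\gamma'|^2+R-PR}\Big)Z .
\end{align*}
Minimizing over $Z$, we find
\begin{equation}\label{eq:J}
 -J'\leq\alpha'PR+\frac1{4\alpha'}
   \Big(|1-2\alpha'|\sqrt I+\sqrt{|\gamma'|^2+R-PR}\Big)^2 .
\end{equation}

For $\alpha(b)=b/2$, the right side equals $(|\gamma'|^2+R)/2$. Since
$J(b)\to F(\gamma(0),0)$ as $b\to0$, this proves \eqref{eq:h1}.

For \eqref{eq:h2}, define $\alpha$ on $[b_0,1]$ by
\[
 \alpha(b_0)=a_0,\qquad\alpha'(b)=\frac{1-\theta}{1+\eps}\,(1-b)^{-\theta}.
\]
Then
\[
 \alpha(1)=a_0+\frac{(1-b_0)^{1-\theta}}{1+\eps}
 \leq\frac{b_0}2+\frac{1-b_0/2}{1+\eps}\leq1-\frac\eps2 .
\]
The function $b-\alpha(b)-\eps b/2$ is concave and non-negative at both ends of
the interval, so $b-\alpha(b)\geq\eps b/2$. Also $\alpha'\geq1/3$, so
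$|1-2\alpha'|\leq2\alpha'$. Thus \eqref{eq:J}, \eqref{eq:fisher} and $PR\geq-K$
give
\[
 -J'\leq\frac{1+\eps}{4\alpha'}A_\gamma+\alpha'(PR+I)+\frac{\alpha'}\eps I
 \leq\frac{(1+\eps)^2}{4(1-\theta)}(1-b)^\theta A_\gamma+\frac{C}{b\sqrt{1-b}} .
\]
The last term integrates to at most $C\log(1/b_0)$. It remains to bound
$J(1)=S(\alpha(1))$, where $S(a)=\int F\,d\nu_{x,1;a}$. We have
$S'=-\int(|\nabla F|^2+R)\,d\nu_{x,1;a}\leq K$, and therefore
$J(1)\leq S(0)+K\leq\log V+C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ell}]
Choose $\eps$ with $(1+\eps)^2=1+\delta$. Add \eqref{eq:h1} and \eqref{eq:h2},
taking $\theta=1/2$, $b_0=\eps$ and $a_0=\eps/2$. Since
$(1+\eps)\sqrt{1-b}\geq1$ on $[0,\eps]$, we obtain
\[
 F(\gamma(0),0)\leq\log V+\frac{1+\delta}2\int_0^1\sqrt{1-b}\,A_\gamma\,db+C .
\]
Now take the infimum over curves starting at $y$.
\end{proof}

\section{An Estimate on the Action}\label{sec:action}

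Proposition \ref{pr:harnack} involves a weight which vanishes at $b=1$. In this
section we show that introducing such a weight costs no more than subtracting the
minimum of $L$.

For $a\in[0,1)$, let $L(y,a)$ be the infimum of $\int_a^1(|\gamma'|^2+R)\,db$ over
curves from $(y,a)$ to $(x,1)$, and let $m(a)=\min L(\cdot,a)$. Thus
$D^2=L(\cdot,0)-m(0)$. By the standard calculus of variations (see \cite{CS},
\cite{Lo}), smooth minimizers exist, $L$ is locally Lipschitz on $M\times[0,1)$,
and
\begin{equation}\label{eq:hj}
 \partial_tL=\frac14|\nabla L|^2-R
\end{equation}
almost everywhere. The next lemma is the counterpart for $L$ of Perelman's
differential inequality for $\ell$; the identity behind it is due to Lott
\cite{Lo}.

\begin{lemma}\label{lm:super}
For $0\leq a\leq b<1$,
\[
 P_{a,b}L\leq L(\cdot,b)+2n\log\frac{1-a}{1-b}+K .
\]
\end{lemma}
\begin{proof}
By the maximum principle, it is enough to show that $\Box L\geq-2n/(1-b)-K$ in
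the barrier sense at each $(z,b)$ with $0<b<1$.

Let $\gamma$ be a minimizer from $(z,b)$ to $(x,1)$, and fix $c\in(b,1)$. Let
$2\psi$ be the least action to $(\gamma(c),c)$ plus the constant
$L(\gamma(c),c)$. Then $2\psi\geq L$, with equality along $\gamma$. As $\gamma$
minimizes beyond time $c$, the function $\psi$ is smooth near the graph of
$\gamma|_{[b,c)}$. In terms of the backward time $\sigma=c-t$, it satisfies
$\psi_\sigma=(R-|\nabla\psi|^2)/2$ there, and $d\gamma/d\sigma=\nabla\psi$. Using
the Bochner formula and the evolution equations of $\Delta$ and $R$, we compute
along $\gamma$
\begin{align*}
 \frac d{d\sigma}\Delta\psi&=\frac12\Delta R-|\nabla\nabla\psi|^2
   -2\langle Rc,\nabla\nabla\psi\rangle-Rc(\nabla\psi,\nabla\psi),\\
 \frac d{d\sigma}\psi_\sigma&=-\frac12\Delta R-|Rc|^2+Rc(\nabla\psi,\nabla\psi).
\end{align*}
Put $q=\Delta\psi+\psi_\sigma=-\Box\psi$. Since
$R+\Delta\psi=q+(R+|\nabla\psi|^2)/2\geq q-K/2$,
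\[
 \frac{dq}{d\sigma}=-|Rc+\nabla\nabla\psi|^2\leq-\frac1n(q-K/2)_+^2 .
\]
Hence $q\leq K/2+n/\sigma$. So $\Box(2\psi)\geq-K-2n/(c-b)$ at $(z,b)$, and $c$
may be taken arbitrarily close to $1$.
\end{proof}

\begin{corollary}\label{cor:action}
For $0\leq a\leq b<1$ we have $m(b)\leq m(a)+K$. If $\gamma$ is a minimizer for
$L(y,a)$ and $\theta>0$, then
\begin{align}
 \int_a^bA_\gamma&\leq L(y,a)-m(a)+2n\log\frac{1-a}{1-b}+2K,\label{eq:a1}\\
 \int_a^1\left(\frac{1-b}{1-a}\right)^\theta A_\gamma\,db
   &\leq L(y,a)-m(a)+\frac{2n}\theta+2K.\label{eq:a2}
\end{align}
\end{corollary}
\begin{proof}
We have
\[
 0\leq\int_a^bA_\gamma=L(y,a)-L(\gamma(b),b)+K(b-a)\leq L(y,a)-m(b)+K .
\]
Minimizing over $y$ gives the first claim. Lemma \ref{lm:super}, evaluated at a
minimum point of $L(\cdot,b)$, gives $m(a)\leq m(b)+2n\log\frac{1-a}{1-b}+K$, and
\eqref{eq:a1} follows. For \eqref{eq:a2}, average \eqref{eq:a1} against the
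probability measure $\theta(1-a)^{-\theta}(1-b)^{\theta-1}\,db$ on $(a,1)$.
\end{proof}

\begin{remark}\label{rm:compare}
Taking $\theta=1/2$ in \eqref{eq:a2} shows that $\ell\leq D^2/2+C$. So
\eqref{eq:upper} is also a Gaussian upper bound in terms of the reduced distance.
Next, apply Corollary \ref{cor:w1} to $\varphi=d_0(y,\cdot)$ along a minimizer.
By \eqref{eq:a2} with $\theta$ small and the Cauchy--Schwarz inequality,
$d_0(\hat x,y)\leq(1+\delta)D(y)+C$. Thus \eqref{eq:upper} implies
\eqref{eq:bamler} with $4+\delta$ in place of $9$.
\end{remark}

\section{Proof of the Main Theorem}\label{sec:proof}

The upper bound requires one more lemma, which compares the entropy at earlier
points with $V$.

\begin{lemma}\label{lm:moments}
For $p\geq1$, $b\in(0,1)$ and $y\in M$,
\[
 \int e^{-p\N^*(\cdot,b)}\,d\nu_{x,1;b}\leq Cb^{-C}V^{-p},\qquad
 \int H(\cdot,b;y,0)^p\,d\nu_{x,1;b}\leq Cb^{-C}V^{-p}.
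\]
\end{lemma}
\begin{proof}
By \eqref{eq:nstar}, $U=e^{-p\N^*}$ satisfies $\Box U\geq-p^2(K+n/(2b))U$. Hence
$e^{Kp^2b}b^{np^2/2}\int U\,d\nu_{x,1;b}$ is non-decreasing in $b$. Since
$U(x,1)=V^{-p}$, the first inequality follows. The second follows from the first
and \eqref{eq:bamler}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Fix $\eps\in(0,1/10)$, to be chosen small in terms of $\delta$.

\smallskip
\emph{The lower bound.} Let $\lambda=D^2(y)$, and let $\gamma$ be a minimizer for
$L(y,0)$. Put
\[
 b_0=\frac{c\rho^2}{1+\lambda},\qquad\mu=\nu_{\gamma(b_0),b_0;0},
\]
where $c=c(n,K,\eps)\leq1/2$. By Corollary \ref{cor:w1} and \eqref{eq:a1},
\[
 \int d_0(y,\cdot)\,d\mu\leq\sqrt{b_0(\lambda+C)}+C\sqrt{b_0}\leq\eps\rho
\]
if $c$ is small enough. Therefore $\mu(B)\geq1-\eps$.

Apply \eqref{eq:h2} with $a_0=0$ and $\theta=\eps$, and then \eqref{eq:a2}. This
gives
\[
 \int F\,d\mu\leq\log V+\frac{(1+\eps)^2}{4(1-\eps)}\,\lambda+C\log\frac1{b_0}.
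\]
By \eqref{eq:bamler}, $F(\cdot,0)-\log V+C\geq0$ on $M$. Consequently
\[
 \min_BF(\cdot,0)\leq\log V+\frac{(1+\eps)^2}{4(1-\eps)^2}\,\lambda
   +C\log\frac{2(1+\lambda)}{\rho^2}.
\]
Since $C\log(1+\lambda)\leq\eps\lambda+C'$, this proves \eqref{eq:lower}.

\smallskip
\emph{The upper bound.} Now let $\lambda=\min_BD^2$. As $H\leq C/V$ by
\eqref{eq:bamler}, we may assume that $\lambda$ exceeds any given constant
depending on $n$, $K$ and $\eps$. Put
\[
 b_0=\frac{\rho^2}{36\lambda}\leq\eps,\qquad W=\frac{e^{\eps\lambda}}V,\qquad
 w=H(\cdot,b_0;y,0).
\]
Then $H(x,1;y,0)=\int w\,d\nu_{x,1;b_0}$. We estimate this integral separately
over the sets
\[
 \Omega_1=\{w>W\},\qquad
 \Omega_2=\{L(\cdot,b_0)\leq m(0)+(1-2\eps)\lambda\},
\]
and over the complement $\Omega_3$ of their union.

\smallskip
\emph{Step 1: the set $\Omega_1$.} By Lemma \ref{lm:moments} with $p=1+1/\eps$,
\begin{equation}\label{eq:o1}
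 \int_{\Omega_1}w\,d\nu_{x,1;b_0}\leq W^{1-p}\int w^p\,d\nu_{x,1;b_0}
 \leq Cb_0^{-C}V^{-1}e^{-\lambda}.
\end{equation}

\smallskip
\emph{Step 2: the set $\Omega_2$.} Let $z\in\Omega_2$, and let $\hat z$ be a center
of $(z,b_0)$ at time $0$. By Lemma \ref{lm:super},
\[
 \int D^2\,d\nu_{z,b_0;0}\leq(1-2\eps)\lambda+C\leq(1-\eps)\lambda .
\]
Since $D^2\geq\lambda$ on $B$, it follows that
$\nu_{z,b_0;0}(M\setminus B)\geq\eps$. If $d_0(\hat z,y)\leq\rho/2$, Chebyshev's
inequality would bound this measure by $4c_nb_0/\rho^2=c_n/(9\lambda)<\eps$.
Therefore $d_0(\hat z,y)>\rho/2$, and \eqref{eq:bamler} gives
$w(z)\leq Cb_0^{-n/2}e^{-\N^*(z,b_0)}e^{-\lambda}$. By Lemma \ref{lm:moments},
\begin{equation}\label{eq:o2}
 \int_{\Omega_2}w\,d\nu_{x,1;b_0}\leq Cb_0^{-C}V^{-1}e^{-\lambda}.
\end{equation}

\smallskip
\emph{Step 3: an integral estimate for $\Omega_3$.} We may assume that $\Omega_3$
has positive measure. Let $u$ solve the heat equation with
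$u(\cdot,b_0)=w\mathbf 1_{\Omega_3}$. Then $0<u\leq W$ for $b>b_0$, and we have to
estimate $u(x,1)$. By \eqref{eq:hj},
\[
 \frac d{db}\int u^2e^{-L/2}\,dg_b
 =-\int\left(2\Big|\nabla u-\frac u4\nabla L\Big|^2+\frac12Ru^2\right)e^{-L/2}\,dg_b
 \leq\frac K2\int u^2e^{-L/2}\,dg_b
\]
for almost every $b\in(b_0,1)$. Also $\int w\,dg_{b_0}\leq e^K$, because $R\geq-K$.
The definition of $\Omega_3$ now gives
\begin{equation}\label{eq:davies}
 \int u^2e^{-(L-m(0))/2}\,dg_b\leq CWe^{-(1-2\eps)\lambda/2},\qquad b_0<b<1 .
\end{equation}

We shall test \eqref{eq:davies} against a measure on which $L$ is nearly minimal.
Put $a_1=1-2\eps$ and $b_1=1-\eps$, choose $z_1$ with $L(z_1,b_1)=m(b_1)$, and let
\[
 \mu=\nu_{z_1,b_1;a_1},\qquad\nu=\nu_{x,1;a_1}.
\]
The measure $\mu$ has three properties. First, by Lemma \ref{lm:super} and
$m(b_1)\leq m(0)+K$,
\begin{equation}\label{eq:mu1}
 \int(L-m(0))\,d\mu\leq C .
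\end{equation}
Second, if $\gamma$ is a minimizer for $L(z_1,b_1)$, then
$\int_{b_1}^1\sqrt{A_\gamma}\leq C$ by \eqref{eq:a2} with $\theta=1/2$ and
Cauchy--Schwarz. So Corollary \ref{cor:w1} gives
\begin{equation}\label{eq:mu2}
 \left|\int\varphi\,d\mu-\int\varphi\,d\nu\right|\leq C
\end{equation}
for every $\varphi$ which is $1$-Lipschitz with respect to $g(a_1)$. Third, by
\eqref{eq:fisher}, \eqref{eq:nstar} and \eqref{eq:mu2},
\[
 \N_{z_1,b_1}(\eps)\geq\N^*(z_1,b_1)\geq\int\N^*\,d\mu-C
 \geq\int\N^*\,d\nu-C\geq\N^*(x,1)-C .
\]
In other words,
\begin{equation}\label{eq:mu3}
 -\int\log\frac{d\mu}{dg_{a_1}}\,d\mu\geq\log V-C .
\end{equation}

By Jensen's inequality, \eqref{eq:mu1} and \eqref{eq:mu3},
\begin{align*}
 \log\int u^2e^{-(L-m(0))/2}\,dg_{a_1}
 &\geq\int\left(2\log u-\frac{L-m(0)}2-\log\frac{d\mu}{dg_{a_1}}\right)d\mu\\
 &\geq2\int\log u\,d\mu+\log V-C .
\end{align*}
Let $G=\sqrt{\log(2W/u)}$. Comparing with \eqref{eq:davies} and using
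$V^{-1}\leq W$, we obtain
\begin{equation}\label{eq:G}
 \int G^2\,d\mu\geq\frac{(1-2\eps)\lambda}4-C .
\end{equation}

\smallskip
\emph{Step 4: from $\mu$ to the point $(x,1)$.} Hamilton's estimate
\eqref{eq:ham} says that $(b-b_0)|\nabla\log u|^2\leq G^2$. Since
$\nabla G^2=-\nabla\log u$ and $\Box G^2=-|\nabla\log u|^2$, this implies
\[
 |\nabla G|^2\leq\frac1{4(b-b_0)},\qquad\Box\big((b-b_0)G^2\big)\geq0 .
\]
In particular, $G(\cdot,a_1)$ is $1$-Lipschitz. By the Poincar\'e inequality in
\eqref{eq:hn} and by \eqref{eq:mu2},
\[
 \int G^2\,d\mu\leq\left(\int G\,d\mu\right)^2+2\eps
 \leq\left(\int G\,d\nu+C\right)^2+2\eps\leq(1+\eps)\int G^2\,d\nu+C .
\]
Moreover, $G^2(x,1)\geq(a_1-b_0)\int G^2\,d\nu\geq(1-3\eps)\int G^2\,d\nu$.
Together with \eqref{eq:G}, these give $G^2(x,1)\geq(1-6\eps)\lambda/4-C$. Hence
\begin{equation}\label{eq:o3}
 \int_{\Omega_3}w\,d\nu_{x,1;b_0}=u(x,1)=2We^{-G^2(x,1)}
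 \leq CV^{-1}e^{-(1-10\eps)\lambda/4}.
\end{equation}

Finally, $b_0^{-C}e^{-\lambda}\leq C'\rho^{-2C}e^{-\lambda/4}$. Adding
\eqref{eq:o1}, \eqref{eq:o2} and \eqref{eq:o3} proves \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:regular}]
Let $\lambda=D^2(y)$ and $\eps\in(0,1/10)$. Put
\[
 \sigma=\frac{c\,\eps\rho^2}{1+\lambda},\qquad\rho_1=\sqrt{\eps\sigma},
\]
where $c=c(n,K)\leq1$ is small. On $B$, any two of the metrics $g(b)$ with
$b\in[0,\sigma]$ agree up to a factor $e^{2\eps}$, and $(R+K)\sigma\leq C$.

Suppose that $d_0(y,z)\leq\rho_1$ and $D^2(z)\leq\lambda$, and let $\gamma$ be a
minimizer for $L(z,0)$. By \eqref{eq:a1}, $\int_0^\sigma A_\gamma\leq\lambda+C$.
So, for small $c$, the curve $\gamma|_{[0,\sigma]}$ is too short to leave $B$. We
define a curve $\tilde\gamma$ from $y$ to $x$ as follows. On $[0,\eps\sigma]$ it
is a minimal $g(0)$-geodesic from $y$ to $z$. On $[\eps\sigma,\sigma]$ it is an
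affine reparametrization of $\gamma|_{[0,\sigma]}$. After time $\sigma$ it equals
$\gamma$. Since $e^{2\eps}/(1-\eps)\leq1+5\eps$,
\begin{equation}\label{eq:tilde}
 \int_0^{\eps\sigma}A_{\tilde\gamma}\leq C,\qquad
 \int_0^\sigma A_{\tilde\gamma}\leq(1+5\eps)\int_0^\sigma A_\gamma+C .
\end{equation}

It follows that $L(y,0)\leq L(z,0)+5\eps\lambda+C$. Thus
$D^2\geq(1-5\eps)\lambda-C$ on the ball of radius $\rho_1$ about $y$. The upper
bound follows from \eqref{eq:upper} for this ball, as a power of $1+\lambda$ can
be absorbed in the exponential.

For the lower bound, take $z=y$. By \eqref{eq:a2}, \eqref{eq:tilde} and
$\sigma\leq\eps$,
\[
 \int_0^1(1-b)^\eps A_{\tilde\gamma}\,db\leq(1+6\eps)\lambda+C .
\]
Add \eqref{eq:h1} and \eqref{eq:h2} for $\tilde\gamma$, with $b_0=\eps\sigma$,
$a_0=b_0/2$ and $\theta=\eps$. The result is
\[
 F(y,0)\leq\log V+\frac{(1+\eps)^2(1+6\eps)}{4(1-\eps)}\,\lambda
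   +C\log\frac{2(1+\lambda)}{\rho^2},
\]
and we conclude by taking $\eps$ small.
\end{proof}

\section{The Gradient Estimate and the Reduced Volume}\label{sec:app}

\begin{proof}[Proof of Corollary \ref{cor:gradient}]
Let $\eps\in(0,1/2)$ and $p=1+1/\eps$. Write $u=H(x,1;y,0)$,
$w=H(\cdot,\eps;y,0)$ and $\nu=\nu_{x,1;\eps}$, so that $(w/u)\,d\nu$ is a
probability measure. By the first inequality in \eqref{eq:ham}, Jensen's
inequality and Lemma \ref{lm:moments},
\[
 (1-\eps)|\nabla_x\log u|^2\leq\int\frac wu\log\frac wu\,d\nu
 \leq\frac1{p-1}\log\int\left(\frac wu\right)^pd\nu
 \leq(1+\eps)\log\frac C{Vu}.
\]
By Theorem \ref{th:ell}, the last logarithm is at most $(1+\eps)\ell(y)+C$. Since
$\ell\geq-K/3$, the claim follows for small $\eps$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:volume}]
Let $\nu=\nu_{x,1;0}$. With $\tau$ as backward time, Perelman's inequality
$(\partial_\tau+\Delta)(4\tau\ell)\leq2n$ from \cite[\S7]{Pe} gives
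$\int\ell\,d\nu\leq n/2$. So, by Jensen's inequality,
\[
 \log\int(4\pi)^{-n/2}e^{-\ell}\,dg_0
 \geq\int(F-\ell)\,d\nu-\frac n2\log4\pi\geq\N_{x,1}(1).
\]

For the other inequality, put $\Phi(\theta)=\int e^{\theta F}\,d\nu$. Theorem
\ref{th:ell} with $\delta=1/3$ gives $e^{-\ell}\leq C(VH)^{3/4}$, and hence
\[
 \int e^{-\ell}\,dg_0\leq CV^{3/4}\,\Phi(1/4).
\]
It remains to show that $\Phi(1/4)\leq CV^{1/4}$.

We use the Harnack inequality of Kuang--Zhang \cite{KZ} and Cao \cite{Ca}, and
recall its proof. By Perelman's computation, $Q=2\Delta F-|\nabla F|^2+R$
satisfies
\[
 \big(-\partial_t-\Delta+2\nabla F\cdot\nabla\big)Q=-2|Rc+\nabla\nabla F|^2
 \leq-\frac1{2n}(Q-K)_+^2,
\]
where we used $2(R+\Delta F)=Q+|\nabla F|^2+R\geq Q-K$. The maximum principle
gives $Q(\cdot,0)\leq2n+K$. For $0<\theta\leq1/4$, integration by parts yields
\[
 \int\big((1-2\theta)|\nabla F|^2+R\big)e^{\theta F}\,d\nu
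 =\int Qe^{\theta F}\,d\nu\leq(2n+K)\Phi(\theta).
\]
Thus $\int|\nabla F|^2e^{\theta F}\,d\nu\leq C\Phi(\theta)$. Following Herbst's
argument, we apply the logarithmic Sobolev inequality in \eqref{eq:hn} to
$e^{\theta F}$. It gives $\theta\Phi'-\Phi\log\Phi\leq C\theta^2\Phi$, that is,
$(\theta^{-1}\log\Phi)'\leq C$. As $\theta\to0$,
\[
 \theta^{-1}\log\Phi(\theta)\to\int F\,d\nu=\log V+\frac n2\log(4\pi e).
\]
Therefore $4\log\Phi(1/4)\leq\log V+C$, as required.
\end{proof}

\end{document}
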